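\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline H}
\newcommand{\Vbar}{\overline V}
\newcommand{\Ybar}{\overline Y}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Effective cones of Hurwitz spaces]{On the effective cones of Hurwitz spaces
and of strata of differentials of the second kind}
\author{Claude}
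\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pseudo-effective cone of the space of admissible covers of the
line of genus $g\geq2$ and degree $k$, with unordered branch points, is polyhedral
only when $k=2$. We also prove that the cone is not polyhedral for the principal
strata of differentials of the second kind in genus $g\geq3$. Both results come from
a general criterion. On the one hand, the pull-back of the theta class by an
Abel--Jacobi section carries a unique semipositive metric of logarithmic growth,
which we show using the top Chern class of the Hodge bundle. On the other hand, there
are Jacobi forms of fixed weight that vanish to arbitrarily high order along the zero
section.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $C$ be a smooth complex projective curve of genus $g\geq2$. A meromorphic
differential on $C$ is {\em of the second kind} if all its residues vanish. The
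simplest ones are the exact differentials $df$, where $f\colon C\to\PP^1$ is a
branched cover. The covers of degree $k$ with $b=2g+2k-2$ simple branch points, taken
up to automorphisms of $\PP^1$, form the {\em Hurwitz space}. It is irreducible of
dimension $2g+2k-5$. We denote by $\Hbar_{g,k}$ its normal compactification by
admissible covers \cite{HM,ACV}. The branch points are {\em not} ordered.
\par
Hurwitz spaces and strata of differentials are the classical sources of effective
divisors on $\Mbar_g$, from the Brill--Noether divisors of \cite{HM} to the divisor of
type $(6;-2)$ in genus $3$ computed in \cite{CG}. Behind such computations lies the
problem of describing the {\em pseudo-effective cone} $\Eff(Y)$ of a moduli space $Y$,
that is, the closure in $N^1(Y)_\RR$ of the cone of effective divisors. The first
question is whether finitely many classes generate it.
\par
The answer is negative in many cases when the points are ordered. See \cite{CC} for
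$\Mbar_{1,n}$ with $n\geq3$, \cite{Mul17,Mul21} for $\Mbar_{g,n}$ with $g,n\geq2$, and
\cite{CLTU} for $\Mbar_{0,n}$ with $n\geq10$. The last result passes to Hurwitz spaces
with at least ten ordered branch points. It says nothing about $\Hbar_{g,k}$, since the
cone of $\Mbar_{0,b}/\mathfrak S_b$ is simplicial by \cite{KM}. Special divisors on
Hurwitz spaces, and sharp slope bounds for them, are studied in \cite{DP,Pat}.
\smallskip
\par
Our main theorem answers the question for all Hurwitz spaces of genus at least~$2$.

\begin{theorem}\label{thm:hurwitz}
Let $g\geq2$ and $k\geq2$. The cone $\Eff(\Hbar_{g,k})$ is polyhedral if and only if
$k=2$.
\end{theorem}

So for $k\geq3$ this cone has infinitely many extremal rays. This includes the
unirational spaces of trigonal, tetragonal and pentagonal covers. It also includes the
spaces $\Hbar_{2k-2,k}$, which are generically finite over $\Mbar_{2k-2}$.
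\smallskip
\par
Now let $\mu=(1,\dots,1;-b_1,\dots,-b_p)$ be a partition of $2g-2$ with $p\geq1$ and
all $b_j\geq2$. The projectivized locus of differentials of the second kind of type
$\mu$ is compactified by multi-scale differentials \cite{BCGGM,CMZ}. Let
$\overline R_g(\mu)$ be the coarse space of this compactification, with singularities
of equal order left unordered.

\begin{theorem}\label{thm:second}
For $g\geq3$ the cone $\Eff(\overline R_g(\mu))$ is not polyhedral.
\end{theorem}

Both theorems are deduced in Section~\ref{sec:appl} from one criterion. To state it, let
$\calX_g\to\mathcal A_g$ be the universal principally polarized abelian variety. For an
integer $m\neq0$, let $Z_m\subset\calX_g$ be the locus of pairs
\[ \bigl(JC,\ m(q-\iota q)\bigr)\,, \]
where $C$ is hyperelliptic with involution $\iota$ and $q\in C$. It has dimension $2g$.

\begin{theorem}\label{thm:criterion}
Let $g\geq2$ and let $\overline\calY$ be an irreducible normal proper Deligne--Mumford
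stack whose coarse space $\Ybar$ is projective and $\QQ$-factorial. Let
$\overline\calY\to\Mbar_g$ be a morphism, let $\calY$ be the preimage of the locus of
curves of compact type, and let $\nu\colon\calY\to\calX_g$ be given by a section of the
relative Jacobian. Suppose that
\begin{itemize}
\item[(a)] the image of $\nu$ contains some $Z_m$ and has dimension greater than $2g$;
\item[(b)] the section $\nu$ vanishes identically on a prime divisor $E$ of $\calY$.
\end{itemize}
Then $\Eff(\Ybar)$ is not polyhedral.
\end{theorem}

The proof locates a point where the cone fails to be polyhedral. Let $\Theta$ be the
pull-back by $\nu$ of the symmetric theta class, let $\lambda$ be the Hodge class, and
work modulo the divisors that are not of compact type. In Section~\ref{sec:rigid} we
show that $\Theta-\varepsilon E$ is not pseudo-effective for any $\varepsilon>0$. This
rests on a tangent space computation along $Z_m$, done in Section~\ref{sec:hyp}. In
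Section~\ref{sec:forms} we show that there are nevertheless effective classes
$M\Theta+c\lambda-E$ with $c$ as small as we like. A polyhedral cone cannot have both
properties.
\smallskip
\par
Several ingredients have earlier sources. Nef classes containing a single positive
current go back to \cite[Example~1.7]{DPS}; see \cite{SSV} for recent examples. The
rank of the Betti map, including the hyperelliptic case, is studied in \cite{ACZ}. Keel
and Sadun \cite{KS} drew pointwise consequences from the semipositivity of the top Chern
form of the Hodge bundle. Counting Jacobi forms by their Taylor coefficients is an idea
of Eichler and Zagier \cite{EZ}.
\par
Finally, we do not decide whether $\Eff(\Mbar_g)$ itself is polyhedral. The universal
Jacobian over $\mathcal M_g$ has no non-zero section, so
Theorem~\ref{thm:criterion} does not apply to it.

\section{Background}
\label{sec:back}

This section collects the standard facts that we use, first on the universal abelian
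variety and then on the top Chern class of the Hodge bundle.
\smallskip
\par
We begin with notation that is fixed until the end of Section~\ref{sec:poly}. Let
$\pi\colon\calX\to A$ be the universal abelian scheme over the fine moduli space of
principally polarized abelian varieties with level $3$ structure. In the situation of
Theorem~\ref{thm:criterion}, choose a smooth connected projective variety $\Vbar$ and a
generically finite surjection $\Vbar\to\overline\calY$ such that the Jacobians over the
preimage $V$ of $\calY$ carry a level $3$ structure. We get a proper morphism
$\nu\colon V\to\calX$. We write $Z$ for its image and $n$ for the dimension of $V$. By
hypothesis~(a) we have $n\geq\dim Z\geq2g+1$. Bundles, forms and functions on $\calX$
and their pull-backs to $V$ are denoted by the same letters. We set
$dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\subsection{The universal abelian variety}
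\label{sec:univ}

Let $\EE$ be the Hodge bundle and $\lambda=\det\EE$. We give $\lambda$ the Hodge metric
$h_\lambda$, whose curvature form $c_1(\lambda)$ is semipositive. Let $\Theta$ be the
pull-back of the Poincar\'e bundle by the graph of the polarization. It is trivial on
the zero section and induces twice the polarization on each fibre. It has a smooth
metric $h_\Theta$ for which the isomorphisms
\[ [N]^*\Theta\simeq\Theta^{\otimes N^2} \]
are isometries, where $[N]$ is multiplication by $N$. The curvature form $\vartheta$ of
$h_\Theta$ is the {\em Betti form} \cite{Mok}.
\par
We use the standard local coordinates $(\tau,z)$ on $\calX$, where $\tau$ lies in the
Siegel space and $z\in\CC^g$. The {\em Betti coordinates} $x,y\in\RR^g$ are defined by
$z=x+\tau y$. Consider the vector of $(1,0)$-forms
\begin{equation}\label{eq:sigma}
 \sigma=dz-d\tau\,y=dx+\tau\,dy\,.
\end{equation}
Up to a positive constant we have
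$\vartheta=i\,{}^t\sigma\wedge(\operatorname{Im}\tau)^{-1}\bar\sigma$. So $\vartheta$ is
semipositive with kernel $\ker\sigma$, and $\vartheta^{g+1}=0$. The eigenvalues of
$[N]^*$ on the rational Chow ring of $\calX$ are among $1,N,\dots,N^{2g}$ by \cite{DM}.
Therefore
\begin{equation}\label{eq:thetazero}
 \Theta^{g+1}=0\quad\text{in }CH^{g+1}(\calX)_\QQ\,.
\end{equation}
\par
Since $\lambda$ is ample on $A$, we can fix an integer $\ell>0$ such that
$\pi_*(\Theta^{\otimes2})\otimes\lambda^{\otimes\ell}$ is globally generated. We set
\begin{equation}\label{eq:L}
 L=\Theta^{\otimes2}\otimes\lambda^{\otimes\ell}\,,\qquad\text{so that}\qquad
 [N]^*L=\Theta^{\otimes2N^2}\otimes\lambda^{\otimes\ell}\,.
\end{equation}
The global sections of $L$ embed every fibre of $\pi$. We will also use that the spaces
$H^0(A,\operatorname{Sym}^j\EE\otimes\lambda^{\otimes w})$ of Siegel modular forms are
finite dimensional, which holds since $g\geq2$.
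\par
Finally, let $d_1,\dots,d_r$ be integers with sum zero. The section
$(C,q_1,\dots,q_r)\mapsto\sum d_iq_i$ of the Jacobian extends over the stable pointed
curves of compact type (see \cite{Hain,GZ}). Its component in the Jacobian of an
irreducible component $C'$ is obtained by replacing every $q_i\notin C'$ by the node of
$C'$ that leads to~$q_i$.

\subsection{The top Chern class}
\label{sec:chern}

The Hodge bundle extends to $\Vbar$ by pull-back from $\Mbar_g$. Its top Chern class
$\lambda_g$ vanishes rationally on $\Vbar\setminus V$, since the residue at a
non-separating node gives a trivial quotient of $\EE$. Hence
$W\mapsto\lambda_g\cdot\overline W$ is a well defined linear form on $CH_g(V)_\QQ$. Let
$c_g$ be the top Chern form of the Hodge metric. By \cite{Mum} and
\cite[Theorem~5.20]{Kol}, every closed subvariety $W\subset V$ of dimension $g$
satisfies
\begin{equation}\label{eq:CW}
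 \int_Wc_g=\lambda_g\cdot\overline W\,.
\end{equation}
\par
We need the following expression for $c_g$. At each point there are a constant $c>0$ and
a non-degenerate Gaussian measure $\gamma$ on $\CC^g$ such that
\begin{equation}\label{eq:wick}
 c_g=c\int_{\omega\in\CC^g}\ \prod_{j=1}^g i\,(d\tau\,\omega)_j\wedge
 \overline{(d\tau\,\omega)_j}\ d\gamma(\omega)\,.
\end{equation}
By homogeneity it is enough to check this at $\tau=i\cdot\mathrm{Id}$. There $c_g$ is a
positive multiple of $\det\bigl(i\sum_kd\tau_{jk}\wedge d\bar\tau_{lk}\bigr)_{j,l}$.
Wick's formula expands the integral as a sum over permutations. Reordering the forms
$d\bar\tau$ introduces the sign of each permutation, which gives this determinant.

\section{The hyperelliptic locus in the universal abelian variety}
\label{sec:hyp}

In this section we turn hypothesis~(a) of Theorem~\ref{thm:criterion} into a property of
the tangent spaces of $V$. For any {\em complex} vector $y\in\CC^g$ we write
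$\sigma_y=dz-d\tau\,y$. When $y$ is the Betti coordinate, this is the form $\sigma$ of
Equation~\eqref{eq:sigma}.

\begin{defn}\label{def:spanning}
Let $T$ be a complex vector space with a linear map to a tangent space of $\calX$, and
let $y\in\CC^g$. A vector $\omega\in\CC^g$ is {\em regular} for $(T,y)$ if the map
\[ (\sigma_y,\ d\tau\,\omega)\colon T\to\CC^{2g} \]
is surjective. We then denote its kernel by $K_\omega$. The pair $(T,y)$ is
{\em spanning} if regular vectors exist and the spaces $K_\omega$ span the kernel of
$\sigma_y$ on~$T$.
\end{defn}

We will use two elementary properties of this notion.
\begin{itemize}
\item[(i)] If $T'\subset T$ and $(T',y)$ is spanning, then $(T,y)$ is spanning. Indeed, a
vector $\omega$ that is regular for $T'$ is regular for $T$, and then $T=T'+K_\omega$.
The property is also preserved by pull-back under a linear surjection.
\item[(ii)] The pair is spanning if and only if some member of a fixed family of
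polynomials does not vanish, the variables being $y$ and the entries of $dz$ and $d\tau$
in a basis of $T$. Indeed, let $M_1,\dots,M_r$ be the matrices attached to
$\omega_1,\dots,\omega_r$. We ask that each $M_i$ has rank $2g$, and that the solution
space of $c_1M_1=\dots=c_rM_r$ has its smallest possible dimension, which is~$g$.
\end{itemize}
\smallskip
\par
The key computation is the following one.

\begin{lem}\label{lem:hankel}
Let $T_1$ be the tangent space of $Z_m$ at a general point. Then $\dim T_1=2g$ and
$\sigma_y\colon T_1\to\CC^g$ is surjective for every $y$. Moreover, for every tangent
vector $\xi\notin T_1$ to $\calX$ at this point, there is $y\in\CC^g$ such that
$(T_1\oplus\CC\xi,y)$ is spanning.
\end{lem}

\begin{proof}
Write the hyperelliptic curve as $s^2=F(t)$ with $\deg F=2g+2$, $t(q)=0$ and $F(0)\neq0$.
Let $S_d$ be the space of polynomials in $t$ of degree at most $d$. We identify
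\begin{itemize}
\item $S_{g-1}$ with $H^0(K_C)=\CC^g$, by $e\mapsto e\,dt/s$;
\item $S_g$ with $H^0(K_C+q+\iota q)$, by $P\mapsto P\,dt/(ts)$;
\item $S_{2g-1}$ with the invariant part of $H^0(2K_C+q+\iota q)$, by
$f\mapsto f\,dt^2/(ts^2)$.
\end{itemize}
The last space is the cotangent space to the moduli space of pairs $(C,q)$.
\par
Let $\omega_1,\dots,\omega_g$ be the normalized holomorphic differentials. Let $\psi$ be
the normalized differential of the third kind with residues $\pm m/(2\pi i)$ at $q$ and
$\iota q$. By Rauch's variational formulas \cite{Fay}, the differentials of $\tau_{jk}$
and $z_j$ are $\omega_j\omega_k$ and $\omega_j\psi$, up to a common constant.
\par
We encode a tangent vector $\xi$ to $\calX$ by the bilinear form $D$ on
$S_g\times S_{g-1}$ with $D(\psi,\omega_j)=dz_j(\xi)$ and
$D(\omega_k,\omega_j)=d\tau_{jk}(\xi)$. Let $P\in S_g$ correspond to
$\psi-\sum y_k\omega_k$. Then
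\[ \sigma_y(\xi)=D(P,\cdot)\qquad\text{and}\qquad d\tau(\xi)\,\omega=D(t\omega,\cdot)\,. \]
As $y$ varies, $P$ runs through all the polynomials of $S_g$ with a fixed non-zero
constant term. Rauch's formulas say that $T_1$ consists of the forms
\[ D(P,e)=\phi(Pe)\,,\qquad\phi\in S_{2g-1}^*\,. \]
Multiplication $S_g\otimes S_{g-1}\to S_{2g-1}$ is surjective and multiplication by $P$
is injective. This proves the first assertion.
\smallskip
\par
Now let $D$ be the form of a vector $\xi\notin T_1$, and define
\[ W=\bigl\{e\in S_{g-1}:\ D(te,\alpha)=D(e,t\alpha)\text{ for all }
   \alpha\in S_{g-2}\bigr\}\,. \]
If $W=S_{g-1}$, then $D(t^i,t^j)$ depends only on $i+j$, which means that $\xi\in T_1$.
So $W$ is a proper subspace. We can therefore choose $y$ in such a way that $P$ has $g$
distinct roots $r_1,\dots,r_g$ and
\begin{equation}\label{eq:notinW}
 P/(t-r_j)\notin W\qquad\text{for }j=1,\dots,g\,.
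\end{equation}
These roots are non-zero. Adding an element of $T_1$ to $\xi$ does not change $W$, so we
may assume that $D(P,\cdot)=0$. The kernel of $\sigma_y$ on $T_1\oplus\CC\xi$ then has
the basis $\xi,\ev_{r_1},\dots,\ev_{r_g}$, where $\ev_r\in S_{2g-1}^*$ is evaluation
at~$r$.
\par
Let $e_1,\dots,e_g$ be the basis of $S_{g-1}$ with $e_j(r_i)=\delta_{ij}$. Consider the
symmetric matrix $B_{ij}=D(te_i,e_j)$. If $\omega=\sum v_ie_i$ with all $v_i\neq0$, then
$S_{2g-1}=PS_{g-1}\oplus t\omega S_{g-1}$. So $\omega$ is regular, and $K_\omega$ is the
line spanned by
\[ \xi-\sum_{j=1}^g c_j(v)\ev_{r_j}\,,\qquad\text{where}\quad
   c_j(v)=\frac1{r_j}\sum_{i=1}^gB_{ij}\frac{v_i}{v_j}\,. \]
These lines span the kernel of $\sigma_y$ unless the functions $1,c_1,\dots,c_g$ are
linearly dependent. Suppose that they are. The monomials $1$ and $v_i/v_j$ with $i\neq j$
are independent, so there is an index $j$ with $B_{ij}=0$ for all $i\neq j$.
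\par
Put $r=r_j$ and $e=P/(t-r)$. Then $e$ is a multiple of $e_j$, and the $e_i$ with
$i\neq j$ span $(t-r)S_{g-2}$. Hence $D(te,(t-r)\alpha)=0$ for all $\alpha\in S_{g-2}$.
We also have $D((t-r)e,t\alpha)=D(P,t\alpha)=0$. Subtracting gives
\[ r\bigl(D(te,\alpha)-D(e,t\alpha)\bigr)=0\,. \]
So $e\in W$, which contradicts \eqref{eq:notinW}.
\end{proof}

Let $V^\circ$ be the set of points $v\in V$ such that $(T_vV,y)$ is spanning, where $y$
is the Betti coordinate of $\nu(v)$. This does not depend on the choice of the
coordinates $(\tau,z)$.

\begin{prop}\label{prop:generic}
The set $V^\circ$ is open and its complement has measure zero.
\end{prop}

\begin{proof}
By property~(ii), the complement is locally the common zero set of some real analytic
functions. As $V$ is connected, it suffices to show that $V^\circ$ is not empty.
\par
The irreducible variety $Z$ strictly contains a component of the preimage of $Z_m$ in
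$\calX$. Whitney's condition~(a) holds at a general point $\zeta$ of this component
\cite{Whi}. So there are smooth points $\zeta_i$ of $Z$ tending to $\zeta$ whose tangent
spaces converge to a space $T_0$ containing $T_1$. This inclusion is strict since
$\dim Z>2g$. By Lemma~\ref{lem:hankel} and property~(i), the pair $(T_0,y_0)$ is spanning
for some $y_0\in\CC^g$. Hence for $i$ large the pair $(T_{\zeta_i}Z,y_0)$ is spanning.
By the first assertion of the lemma we may also assume that $\sigma$ is surjective on
$T_{\zeta_i}Z$.
\par
Let $U$ be a small connected neighbourhood of $\zeta_i$ in $Z$. By property~(ii), there
is a non-zero holomorphic function $\Phi$ on $U\times\CC^g$ such that $(T_{\zeta'}Z,y)$
is spanning whenever $\Phi(\zeta',y)\neq0$. Let $\Gamma\subset U\times\CC^g$ be the graph
of the Betti coordinate $y$. Equation~\eqref{eq:sigma} gives
\[ \bar\partial y=-(\tau-\bar\tau)^{-1}\bar\sigma\,, \]
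which is surjective. So the real tangent spaces of $\Gamma$ span those of $U\times\CC^g$
over $\CC$. If a holomorphic function vanishes on $\Gamma$, then so do all its partial
derivatives, and it is zero. Thus $\Phi$ does not vanish identically on $\Gamma$.
\par
We have found a non-empty open subset of $Z$ on which the tangent space and the Betti
coordinate form a spanning pair. It contains the image of a point where $V\to Z$ is a
submersion. This point lies in $V^\circ$.
\end{proof}

\section{The rigidity of the class $\Theta$}
\label{sec:rigid}

We fix an extension $\overline\Theta$ of $\Theta$ to $\Vbar$. The aim of this section is
to show that no effective divisor of $V$ can be subtracted from it.

\begin{prop}\label{prop:rigid}
Let $D$ be an effective $\RR$-divisor on $\Vbar$ that meets $V$, and let $B$ be an
$\RR$-divisor supported on $\Vbar\setminus V$. Then $\overline\Theta+B-D$ is not
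pseudo-effective.
\end{prop}

Let $H$ be a very ample class on $\Vbar$ and let $\eta$ be a Fubini--Study form in this
class. We will test currents against the smooth positive $(n-1,n-1)$-form
\[ \beta=c_g\wedge\vartheta^g\wedge\eta^{n-2g-1} \]
on $V$. Its numerical counterpart is the linear form
\[ I(D)=\lambda_g\cdot\overline\Theta{}^{\,g}\cdot H^{n-2g-1}\cdot D \]
on $N^1(\Vbar)_\RR$. By Section~\ref{sec:chern} it vanishes on the divisors supported on
$\Vbar\setminus V$. By Equation~\eqref{eq:thetazero} we also have
$I(\overline\Theta)=0$.
\smallskip
\par
We first approximate $\vartheta$ by algebraic forms. Choose sections $f_0,\dots,f_r$ that
generate $L$ and put $\varphi=\log\sum\|f_i\|^2$. For $N\geq1$ we define
\[ a_N=\frac{\ell}{2N^2}\,,\qquad \varphi_N=\frac{\varphi\circ[N]}{2N^2}\,,\qquad
   \vartheta_N=\vartheta+a_Nc_1(\lambda)+dd^c\varphi_N\,. \]
Then $2N^2\vartheta_N$ is the pull-back of the Fubini--Study form by the morphism
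$([N]^*f_0:\dots:[N]^*f_r)$. Since $\pi$ is proper, $\varphi_N$ tends to zero uniformly
on compact sets.

\begin{lem}\label{lem:divisor}
Every effective $\RR$-divisor $D$ on $\Vbar$ satisfies $\int_{D\cap V}\beta\leq I(D)$.
\end{lem}

\begin{proof}
We may assume that $D$ is prime and meets $V$. Cut $D\cap V$ by $g$ general combinations
of the sections $[N]^*f_i$ and by $n-2g-1$ general hyperplanes. We get a $g$-dimensional
cycle $W$ whose class in $CH_g(V)$ is $D\cdot([N]^*L)^g\cdot H^{n-2g-1}$. We apply
Equation~\eqref{eq:CW} to $W$ and average over the unitary groups. By Crofton's formula
this gives
\[ \int_{D\cap V}c_g\wedge\vartheta_N^g\wedge\eta^{n-2g-1}
   =\lambda_g\cdot(\overline\Theta+a_N\lambda)^g\cdot H^{n-2g-1}\cdot D\,. \]
The right-hand side tends to $I(D)$. The local potentials of $\vartheta_N$ converge
uniformly to those of $\vartheta$. So $[D]\wedge\vartheta_N^g$ converges weakly to
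$[D]\wedge\vartheta^g$ on $V$, by \cite[Chapter~III, \S3]{Dem}. The total mass of positive
measures cannot increase in a weak limit, and the lemma follows.
\end{proof}

For $a\geq0$, let $\mathcal P_a$ be the set of functions $u\colon V\to[-\infty,\infty)$
such that $h_\Theta h_\lambda^ae^{-u}$ extends to a singular metric with semipositive
curvature on $\overline\Theta+a\lambda+B$, for some $\RR$-divisor $B$ supported on
$\Vbar\setminus V$. Equivalently, the local weights of this metric are plurisubharmonic
on $V$, not identically $-\infty$, and of at most logarithmic growth along
$\Vbar\setminus V$.
\par
The set $\mathcal P_a$ is stable under taking maxima and adding constants. It contains
$\mathcal P_0$, since the local weights of $h_\lambda$ are plurisubharmonic and bounded
above. Moreover $\varphi_N\in\mathcal P_{a_N}$, since the sections $[N]^*f_i$ are
algebraic.

\begin{lem}\label{lem:current}
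If $u\in\mathcal P_0$ and $c\in\RR$, then $dd^c\max(u,c)\wedge\beta=0$ on $V$.
\end{lem}

\begin{proof}
On a projective manifold, a closed positive $(1,1)$-current whose class lies in the real
N\'eron--Severi space is a weak limit of effective $\RR$-divisors \cite{Dem82}. Hence
Lemma~\ref{lem:divisor} shows that every $u'\in\mathcal P_a$ satisfies
\[ \int_V\bigl(\vartheta+a\,c_1(\lambda)+dd^cu'\bigr)\wedge\beta
   \ \leq\ I(\overline\Theta+a\lambda+B)=a\,I(\lambda)\,. \]
We apply this to $u'=\max(u,\varphi_N+c)\in\mathcal P_{a_N}$ and let $N$ tend to
infinity. It follows that the positive measure $(\vartheta+dd^c\max(u,c))\wedge\beta$ has
mass zero. Finally $\vartheta\wedge\beta=0$, because $\vartheta^{g+1}=0$.
\end{proof}

\begin{lem}\label{lem:constant}
Every $u\in\mathcal P_0$ is constant.
\end{lem}

\begin{proof}
Fix $c\in\RR$ and set $w=\max(u,c)-c$. It is enough to show that $w$ is constant for
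every $c$. The function $w$ is locally bounded and $\vartheta+dd^cw\geq0$, so $w$ belongs
to $W^{1,2}_{\rm loc}(V)$. By Proposition~\ref{prop:generic} it suffices to prove that
$dw=0$ almost everywhere on $V^\circ$. On $V^\circ$ the Betti coordinates $(x,y)$ define
local submersions to $\RR^{2g}$, whose fibres are tangent to $\mathcal F=\ker\sigma$. We
treat first the directions of $\mathcal F$ and then the transverse ones.
\smallskip
\par
We have $w^2=2\int_c^\infty(\max(u,t)-t)\,dt$. So Lemma~\ref{lem:current} gives both
$dd^cw\wedge\beta=0$ and $dd^c(w^2)\wedge\beta=0$. Since
$\partial\bar\partial(w^2)=2w\,\partial\bar\partial w+2\,\partial w\wedge\bar\partial w$,
we obtain
\[ i\,\partial w\wedge\bar\partial w\wedge\beta=0\qquad\text{almost everywhere.} \]
By Equation~\eqref{eq:wick}, the left-hand side is an integral over $\omega$ of
non-negative terms that depend continuously on $\omega$. So all these terms vanish. For a
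regular vector $\omega$, this says that $\partial w$ vanishes on $K_\omega$. On $V^\circ$
the spaces $K_\omega$ span $\mathcal F$. As $w$ is real, it follows that locally on
$V^\circ$ we have $w=U(x,y)$ almost everywhere, for a function $U$ in $W^{1,2}$.
\smallskip
\par
Now write $\partial w={}^ta\,\sigma$, where $a$ takes values in $\CC^g$. Comparing with
Equation~\eqref{eq:sigma} gives
\begin{equation}\label{eq:UxUy}
 U_x=a+\bar a\qquad\text{and}\qquad U_y=\tau a+\bar\tau\bar a\,.
\end{equation}
Let $\xi$ be a smooth local vector field of type $(1,0)$ with values in $\mathcal F$. The
forms $\sigma$, $dy$ and $d\tau$ vanish on $\bar\xi$, and $d\sigma=d\tau\wedge dy$. So in
the sense of distributions we have
\[ \bar\xi\mathbin{\lrcorner}\bar\partial\partial w
   =\bar\xi\mathbin{\lrcorner}d({}^ta\,\sigma)={}^t(\bar\xi a)\,\sigma\,. \]
Consider the positive current $S=\vartheta+dd^cw$. Since $\sigma(\xi)=0$, this formula
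shows that $S(\xi,\bar\xi)=0$. By the Cauchy--Schwarz inequality we get
$\bar\xi\mathbin{\lrcorner}S=0$. We also have $\bar\xi\mathbin{\lrcorner}\vartheta=0$,
and the components of $\sigma$ are linearly independent. Hence $\bar\xi a=0$.
\par
We apply $\bar\xi$ to the equations~\eqref{eq:UxUy}, whose left-hand sides are constant
along $\mathcal F$. The first one gives $\bar\xi\bar a=0$. The second one then gives
$(\bar\xi\bar\tau)\,\bar a=0$, that is,
\[ d\tau(\xi)\,a=0\qquad\text{for all }\xi\in\mathcal F\,. \]
Since $d\tau(\xi)$ is symmetric, we have ${}^ta\,d\tau(\xi)\,\omega=0$ for every
$\omega$. If $\omega$ is regular, the vectors $d\tau(\xi)\,\omega$ with $\xi\in\mathcal F$
fill $\CC^g$. Therefore $a=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $\overline\Theta+B-D$ is pseudo-effective. Then its class contains a closed
positive current $T$. The current $T+[D]$ is the curvature of a singular metric on
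$\overline\Theta+B$. On $V$ this metric has the form $h_\Theta e^{-u}$ with
$u\in\mathcal P_0$. The function $u$ equals $-\infty$ along $D\cap V$, which contradicts
Lemma~\ref{lem:constant}.
\end{proof}

\section{The effective cones}
\label{sec:cones}

We now prove the theorems of the introduction. In Section~\ref{sec:forms} we construct
effective divisors whose classes are close to the ray of $\Theta$. In
Section~\ref{sec:poly} we deduce Theorem~\ref{thm:criterion}. In Section~\ref{sec:appl}
we check its hypotheses for Hurwitz spaces and for strata.

\subsection{Jacobi forms of fixed weight}
\label{sec:forms}

The point of the next lemma is that the power of $\lambda$ does not depend on the order
of vanishing.

\begin{lem}\label{lem:forms}
For every integer $\rho\geq1$ there are an integer $M$ and a section of
$\Theta^{\otimes M}\otimes\lambda^{\otimes5\ell}$ on $\calX$ that vanishes to order at
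least $\rho$ along the zero section and does not vanish identically on~$Z$.
\end{lem}

\begin{proof}
By hypothesis~(a) there is a fibre $J=JC$ of $\pi$, with $C$ hyperelliptic, such that $Z$
contains the curve $\Gamma=\{m(q-\iota q):q\in C\}$. Choose an integer
\[ r>\sum_{j<\rho}\dim H^0(A,\operatorname{Sym}^j\EE\otimes\lambda^{\otimes5\ell})\,. \]
Take distinct primes $p_1,\dots,p_r$ and points $\zeta_j\in J$ of order $p_j$, and put
$m_j=\prod_{i\neq j}p_i$. Then $m_j\zeta_i=0$ if and only if $i\neq j$. Let
$M_0=\max m_j^2$. By Lagrange's theorem we can write
\[ M_0=m_j^2+n_{j1}^2+n_{j2}^2+n_{j3}^2+n_{j4}^2\,. \]
The sections of $L$ embed $J$. So there is a section $f$ that vanishes at the origin of
$J$ and at none of the points $m_j\zeta_j$. There is also a section $f'$ that vanishes at
none of the points $n_{jh}\zeta_j$. By Equation~\eqref{eq:L} the products
\[ G_j=[m_j]^*f\cdot\prod_{h=1}^4[n_{jh}]^*f' \]
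are sections of $\Theta^{\otimes2M_0}\otimes\lambda^{\otimes5\ell}$. We have
$G_j(\zeta_i)\neq0$ if and only if $i=j$. So the restrictions of the $G_j$ to $J$ are
linearly independent.
\par
The bundle $\Theta$ is trivial on the zero section, whose conormal bundle is $\EE$. Hence
vanishing to order $\rho$ along the zero section imposes fewer than $r$ linear
conditions. Some non-trivial combination $G$ of the $G_j$ satisfies them, and
$G|_J\neq0$.
\par
The curve $\Gamma$ lies in no proper closed subgroup of $J$, and there are countably many
such subgroups. So the positive multiples of a very general point of $\Gamma$ are Zariski
dense in $J$. Therefore $[N]^*G$ does not vanish identically on $\Gamma$ for some
$N\geq1$. This section has the required properties, with $M=2M_0N^2$.
\end{proof}

\subsection{The cone is not polyhedral}
\label{sec:poly}

We now compare Lemma~\ref{lem:forms} with Proposition~\ref{prop:rigid}.

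\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $Y\subset\Ybar$ be the coarse space of $\calY$. Let $Q$ be the quotient of
$N^1(\Ybar)_\RR$ by the classes of the divisors contained in $\Ybar\setminus Y$. The
bundles $\Theta$ and $\lambda$ are defined on the stack $\calX_g$, so they define classes
in $Q$. We also write $E$ for the class of the closure of $E$ in $\Ybar$.
\par
Suppose that $\Eff(\Ybar)$ is polyhedral. Then its image $\mathcal C$ in $Q$ is
polyhedral, and in particular closed. Let $d$ be the degree of $\Vbar\to\Ybar$. We push
forward to $\Ybar$ the divisors of two kinds of sections on $V$.
\par
First, the bundles $[N]^*L$ are globally generated. So $\Theta+a_N\lambda\in\mathcal C$
for all $N$, and hence $\Theta\in\mathcal C$. Second, by hypothesis~(b) the section of
Lemma~\ref{lem:forms} vanishes to order at least $\rho$ along every divisor of $V$ above
$E$. So for every $\rho$ there is $M$ with
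\begin{equation}\label{eq:almost}
 M\Theta+5\ell\lambda-\frac{\rho}{d}\,E\in\mathcal C\,.
\end{equation}
\par
Write $\mathcal C=\{F_1\geq0,\dots,F_s\geq0\}$, where the $F_i$ are linear forms. If
$F_i(\Theta)=0$, then \eqref{eq:almost} gives $\rho F_i(E)\leq5\ell d\,F_i(\lambda)$ for
all $\rho$, and so $F_i(E)\leq0$. The other forms are positive on $\Theta$. As there are
finitely many of them, $\Theta-\varepsilon E$ lies in $\mathcal C$ for some
$\varepsilon>0$.
\par
We lift this class to $\Eff(\Ybar)$ and pull it back to $\Vbar$. The result is a
pseudo-effective class $\overline\Theta+B-D$, where $B$ is supported on
$\Vbar\setminus V$ and $D$ is the pull-back of $\varepsilon E$. This contradicts
Proposition~\ref{prop:rigid}.
\end{proof}

\subsection{Hurwitz spaces and strata of differentials of the second kind}
\label{sec:appl}

We begin with Theorem~\ref{thm:hurwitz}. For $k=2$ the space $\Hbar_{g,2}$ is
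$\overline M_{0,2g+2}/\mathfrak S_{2g+2}$, whose effective cone is generated by the
boundary divisors \cite{KM}. So let $k\geq3$.
\par
The variety $\Hbar_{g,k}$ is projective, and it is the coarse space of the smooth proper
stack of twisted admissible covers \cite{ACV}. In particular it is $\QQ$-factorial. The
source of an admissible cover, marked by the preimages of the branch points, is a stable
pointed curve. Let $R$ be the sum of the ramified marked points and $R'$ the sum of the
unramified ones. They have degrees $b$ and $(k-2)b$. By Section~\ref{sec:univ}, the
divisor
\[ \nu=2\bigl(R'-(k-2)R\bigr) \]
defines a section of the Jacobian over the locus of compact type. For a smooth cover $f$
we have $R\sim K_C+2f^*\mathcal O(1)$ and $2R+R'\sim b\,f^*\mathcal O(1)$, so that
\begin{equation}\label{eq:nu}
 \nu=2\bigl((2g-2)f^*\mathcal O(1)-kK_C\bigr)\,.
\end{equation}
\par
We evaluate $\nu$ on two families of boundary points. In both of them the target has two
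components $P_1$ and $P_2$. Above $P_1$ lie a hyperelliptic curve $C$ of genus $g$, mapping
with degree $2$, and $k-2$ rational curves mapping with degree~$1$.

\smallskip
\par
\paragraph{\bf First family.}
The node of the target is not a branch point of $C\to P_1$. Let $q$ and $\iota q$ be its
preimages in $C$. Above $P_2$ we take a rational curve of degree $1$, attached at
$\iota q$. We also take a rational curve of degree $k-1$ with $2k-4$ simple branch points,
attached at $q$ and to the $k-2$ rational curves above $P_1$. The source is of compact
type.
\par
Let $W$ be the sum of the Weierstra{\ss} points of $C$, so that
$W\sim(g+1)(q+\iota q)$. Moving the marked points to the nodes turns $R'-(k-2)R$ into
\[ (k-2)\bigl(2g\,q+2\,\iota q-W\bigr)\ \sim\ (k-2)(g-1)(q-\iota q)\,. \]
The image of $\nu$ is closed, so it contains $Z_m$ with $m=2(k-2)(g-1)$.

\smallskip
\par
\paragraph{\bf Second family.}
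The node of the target is the image of a Weierstra{\ss} point $w$ of $C$. Above $P_2$ we
take a rational curve of degree $k$ with profile $(2,1,\dots,1)$ over the node and $2k-3$
other simple branch points. It is attached at $w$ and to the $k-2$ rational curves above
$P_1$. The source is again of compact type. These covers depend on
\[ (2g-1)+(2k-5)=\dim\Hbar_{g,k}-1 \]
parameters, so they fill a divisor. Every marked point is a Weierstra{\ss} point of $C$ or
is moved to $w$. Hence $R'-(k-2)R$ is $2$-torsion and $\nu$ vanishes on this divisor.

\smallskip
\par
\paragraph{\bf Conclusion.}
The second family gives hypothesis~(b) of Theorem~\ref{thm:criterion}. The image of $\nu$
is irreducible and contains $Z_m$. So for hypothesis~(a) it remains to see that it is not
the closure of $Z_m$.
\par
If $g\geq3$, the image of the Hurwitz space in $\mathcal M_g$ has dimension
$\min\{3g-3,2g+2k-5\}$ by \cite{AC}. This is greater than $2g-1$, so the general source
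curve is not hyperelliptic, and we conclude by the Torelli theorem. If $g=2$, a general
line bundle of degree $k$ has a base point free pencil, and every cover is a limit of
simply branched ones. By Equation~\eqref{eq:nu} the map $\nu$ is then dominant. This
completes the proof of Theorem~\ref{thm:hurwitz}.\qed
\smallskip
\par
The case of the strata is similar.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
The space $\overline R_g(\mu)$ has finite quotient singularities \cite{BCGGM,CMZ} and is
projective \cite{CCM}. Let $n_0=2g-2+\sum b_j$ be the number of zeros. On any pointed
curve $(C,w_1,\dots,w_p)$, the differentials of the second kind with poles of order at
most $b_j$ at $w_j$ form a vector space of constant dimension. By the Riemann--Roch and
Bertini theorems, its general element has type $\mu$. So $\overline R_g(\mu)$ is
irreducible, and every such pointed curve occurs in it.
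\par
Let $z_1,\dots,z_{n_0}$ be the zeros. Over the locus of compact type, consider the section
\[ \nu=(2g-2)\sum_jw_j-p\Bigl(\sum_iz_i-\sum_jb_jw_j\Bigr)\,. \]
On smooth curves it equals $(2g-2)\sum w_j-pK_C$. So its image has dimension at least
$3g-2>2g$. The image is closed, so it contains this class for all choices of the points
$w_j$, distinct or not. Take $C$ hyperelliptic, $w_1=q$, and Weierstra{\ss} points for the
other $w_j$. We obtain $(g-1)(q-\iota q)$, which proves hypothesis~(a).
\par
Now take a holomorphic differential of genus $g$ with a single zero. At this zero attach
a rational curve carrying all the marked points. On it we take the differential of a
general rational function with a pole of order $2g-1$ at the node and poles of order
$b_j-1$ at the points $w_j$. Its zeros are simple and all its residues vanish. So these
data define points of $\overline R_g(\mu)$ by \cite{BCGGM,CMZ}. They depend on
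$(2g-1)+(n_0-2)$ parameters, while $\overline R_g(\mu)$ has dimension $2g+n_0-2$. Hence
they fill a divisor. All the marked points are moved to the node, so $\nu$ vanishes on
this divisor. This is hypothesis~(b), and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
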